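# Complete Kinematic Equations for Front Motion and a Proof of Spiral-Core Nucleation

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive kinematic equations for fronts in a bistable FitzHugh–Nagumo medium near the point where the Ising–Bloch bifurcation meets the transverse instability. We prove, with an error estimate and in any space dimension, that they approximate the reaction-diffusion dynamics. The equations contain cubic curvature terms that are absent from the formal theory of Hagberg and Meron, although they are of the same order as the terms kept there. Two exact identities among the coefficients show that the new terms cannot all vanish. As an application we prove that a curved front with a uniform order parameter can create a pair of spiral cores. This happens even for equal diffusion constants, where the earlier equations exclude it.

## 1 Introduction

A front in a bistable medium can change its type along part of its length, and the ends of that segment then become cores of spiral waves. This occurs near a nonequilibrium Ising–Bloch (NIB) bifurcation, the pitchfork at which a standing front gives way to two fronts running in opposite directions [1,2]. Order parameter equations for planar and circular fronts were obtained in [3,4]. Hagberg and Meron [5–7] extended them to nonuniformly curved fronts and found nucleation in numerical solutions.

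Their work leaves two problems open. First, the reduction is formal. The rigorous results known to us either treat front bifurcations in one dimension, as in [8], or lead to a free boundary problem in which the inhibitor remains a field in the bulk [9,10].

Second, the derivation in [7] takes the curvature to be $O(c^3)$, where $c$ is the small Bloch speed. The dynamics does not preserve this assumption. If the velocity varies by $c$ over a length $1/c$, as it does at a spiral core, the curvature reaches order $c$ on the natural time scale $1/c^2$.

Here we solve both problems for smooth closed fronts. Let $\Gamma_t\subset\mathbb R^n$ be the front, $V$ its outward normal velocity, and $\kappa_i$ its principal curvatures, positive for a sphere. Put $\kappa=\sum\kappa_i$ and $K_j=\sum\kappa_i^j$. The description has three parts:

- An evolution law for the order parameter $C$, in which $\partial_t^\perp$ is the time derivative along the normal motion:
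$$\partial_t^\perp C=\Delta_\Gamma C+\alpha_0C-\beta C^3+\gamma\kappa+\gamma_0+\omega K_2C+\sigma K_3 . \tag{1}$$
- A law of motion for the front:
$$V=C-\kappa . \tag{2}$$
- Two exact identities for the cubic coefficients:
$$\beta=\tfrac12(1-\sigma),\qquad \omega=1-\tfrac32\sigma . \tag{3}$$

To leading order, the equations of [5–7] are (1)–(2) with $n=2$, $\beta=1/6$ and $\omega=\sigma=0$. By (3), $\omega$ and $\sigma$ cannot both be zero. In the thin-front limit considered in those papers we find $\sigma\to2/3$, so that in the plane, with arc length $s$,
$$\partial_t^\perp C=C_{ss}+\alpha_0C-\tfrac16C^3+\gamma\kappa+\gamma_0+\tfrac23\kappa^3 . \tag{4}$$
Cubic curvature terms are familiar from front equations away from the NIB bifurcation, where there is no order parameter [11,12].

Our proof combines a high-order approximate solution with a linear estimate, following [13,14]; see also [15]. Those works rely on a lower bound for a self-adjoint linearization. Here the linearization has a Jordan block, and we replace that bound by Lemma 3.

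## 2 Derivation of the kinematic equations

### 2.1 The model and the approximation theorem

The FitzHugh–Nagumo model of [5–7] is
$$u_t=\epsilon^{-1}(u-u^3-v)+\delta^{-1}\Delta u,\qquad v_t=u-a_1v-a_0+\Delta v . \tag{5}$$
Its NIB and transverse instability lines meet at a point $P3$, where $\epsilon=\epsilon_c$, $\delta=1$ and $a_0=0$. We fix $a_1$ and arbitrary real numbers $p_0,p_1,p_2$, and unfold this point by
$$\epsilon^{-1}=\epsilon_c^{-1}(1+h^2p_1),\qquad \delta^{-1}=1+h^2p_2,\qquad a_0=h^3p_0 .$$
Let $U=(u,v)$, $E=\mathrm{diag}(1,0)$ and $F(U)=(\epsilon_c^{-1}(u-u^3-v),\,u-a_1v)$. With lengths in units of $1/h$ and time in units of $1/h^2$, Eq. (5) becomes
$$h^2(U_t-D\Delta U)=F_h(U),\qquad D=I+h^2p_2E,\qquad F_h=(I+h^2p_1E)F-h^3(0,p_0). \tag{6}$$

We characterize $P3$ by two conditions.

**(H1)** $F$ has a zero $U_+=(u_+,v_+)$ at which the eigenvalues of $F'$ have negative real parts. The equation $Q''+F(Q)=0$ has an odd solution $Q(z)=(u_0,v_0)$ with $Q(\mp\infty)=\pm U_+$.

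**(H2)** Zero is an eigenvalue of $L=\partial_z^2+F'(Q)$ on $L^2(\mathbb R)$, of geometric multiplicity one and algebraic multiplicity two. The rest of the spectrum lies in a half-plane $\mathrm{Re}\,\lambda\le-\nu<0$.

Let $\phi_0=Q'$, and let $\phi_1\perp\phi_0$ solve $L\phi_1=-\phi_0$. Both functions are even and decay exponentially. To locate spiral cores we will also need:

**(H3)** $Q$ vanishes only at $z=0$, and the vectors $\phi_0(0)$ and $\phi_1(0)$ are linearly independent.

The model is of skew-gradient type [16]: $JF$ is a gradient for $J=\mathrm{diag}(\epsilon_c,-1)$. Hence $L$ is symmetric for the indefinite form $[f,g]=\int f\cdot Jg\,dz$. By (H2) and the Fredholm alternative, $[\phi_0,\phi_0]=0$ and $M=[\phi_0,\phi_1]\ne0$. The coefficients of (1) are given by (3) and
$$\sigma=\frac{[\phi_0,z^2\phi_0]}{M},\quad \alpha_c=-\frac{[\phi_0,E\phi_0]}{M},\quad \alpha_0=\frac{\alpha_c(p_1+p_2)}2,\quad \gamma=-\alpha_cp_2,\quad \gamma_0=-\frac{2v_+p_0}{M}. \tag{7}$$

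**Theorem 1.** *Assume (H1) and (H2). Let $(\Gamma_t,C)$, $0\le t\le T$, be a smooth solution of (1)–(2), where $\Gamma_t$ is the embedded boundary of a bounded region in $\mathbb R^n$, $n\ge2$. Fix an integer $m\ge8+n/2$. There are $r_0>0$ and, for small $h$, smooth functions $U^h$ and hypersurfaces $\Gamma^h_t$ with the following properties.*

*The hypersurface $\Gamma_t^h$ is a normal graph over $\Gamma_t$ of size $O(h^2)$ in every $C^k$ norm. Every solution of (6) with uniformly continuous initial data satisfying*
$$\|U(0)-U^h(0)\|_{L^2}+\|U(0)-U^h(0)\|_{L^\infty}\le h^m$$
*exists on $[0,T]$ and obeys, uniformly,*
$$U=Q(r/h)+h\,C(s,t)\,\phi_1(r/h)+O(h^2)\qquad\text{for }|r|\le r_0 . \tag{8}$$
*Here $r$ is the signed distance to $\Gamma^h_t$, positive outside, and $s$ labels the nearest point. For $|r|\geq r_0$ one has $U=\pm U_++O(h^2)$, with the plus sign inside.*

In the units of (5), the theorem locates a front of size $1/h$ to within $O(h)$ for a time $T/h^2$.

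Equations (1)–(2) have a smooth solution for some $T>0$ for all smooth initial data. Indeed, if $\Gamma_t$ is written as a normal graph $\rho$ over $\Gamma_0$, then $(\rho,\nabla\rho,C)$ solves a quasilinear parabolic system with scalar principal part, and standard local theory applies [17].

At $P3$, the thin-front assumption $\epsilon/\delta\ll1$ of [5–7] corresponds to large $a_1$. In that regime the hypotheses can be verified.

**Proposition 2.** *For every sufficiently large $a_1$ there is an $\epsilon_c$ for which (H1)–(H3) hold. As $a_1\to\infty$,*
$$\epsilon_c\sim\tfrac98a_1^{-3},\qquad M\sim-\tfrac34a_1^{-5/2},\qquad \alpha_c\sim\tfrac43a_1,\qquad \sigma\to\tfrac23 .$$

The resulting values of $\epsilon_c,\alpha_0,\beta,\gamma,\gamma_0$ agree asymptotically with those in [5]. We prove Theorem 1 in Sections 2.2–2.4 and Proposition 2 in Section 2.5. Constants implied by $O(\cdot)$ and $\lesssim$ do not depend on $h$.

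### 2.2 Expansion about a moving front

For the moment let $\Gamma_t$ be any smooth moving hypersurface, and *define* $C=V+\kappa$. For a function $W(z,s,t)$ with $z=r/h$, Eq. (6) reads $\mathcal R(W)=0$, where
$$\mathcal R(W)=h^2\mathcal TW-DW_{zz}-h(V+D\kappa_r)W_z-F_h(W),\qquad \mathcal T=\partial_t+b_r\cdot\nabla_s-D\Delta_r . \tag{9}$$
Here $\Delta_r$ is the Laplace–Beltrami operator of the parallel hypersurface at distance $r$. The tangential field $b_r=\partial_ts(x,t)$ satisfies $\partial_t+b_0\cdot\nabla_s=\partial_t^\perp$, and
$$\kappa_r=\sum_i\frac{\kappa_i}{1+r\kappa_i}=\kappa-rK_2+r^2K_3-\cdots .$$
Take $r_0$ so small that these coordinates are regular for $|r|\le5r_0$. We extend (9) to all $z\in\mathbb R$ by evaluating its coefficients at $r=\vartheta(hz)$. The smooth function $\vartheta$ is the identity on $[-4r_0,4r_0]$, is bounded by $5r_0$, and is constant near $\pm\infty$.

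Insert $W=Q+\sum_{j=1}^{m+1}h^jW_j$. The coefficient of $h^j$ in $\mathcal R(W)$ is $f_j-LW_j$, where $f_j$ depends only on the geometry and on $W_1,\dots,W_{j-1}$. Define recursively
$$e_j=[\phi_0,f_j]/M,\qquad LW_j=f_j-e_j\phi_1,\qquad W_j\perp\phi_0 .$$
Powers of $z$ multiply only differentiated terms of $W$. By induction, $f_j$ and $W_j$ therefore converge exponentially as $z\to\pm\infty$, with all derivatives, to limits independent of $(s,t)$. The equation for $W_j$ is solved by subtracting a smooth step with the required limits and applying the Fredholm alternative.

Since $F$ is odd, (9) is equivariant under $(h,z,W)\mapsto(-h,-z,-W)$. Thus $f_j$ and $W_j$ are even in $z$ for odd $j$, and odd in $z$ for even $j$. In particular $e_j=0$ for even $j$. At the first two orders we get $e_1=0$ and
$$W_1=C\phi_1,\qquad -LW_2=C^2\big(\tfrac12F''(\phi_1,\phi_1)+\phi_1'\big)-K_2z\phi_0+(p_2-p_1)E\phi_0' , \tag{10}$$
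where derivatives of $F$ are evaluated at $Q$. Consequently
$$\mathcal R(W)=h^3(e_3+h^2e_5+\cdots)\phi_1+O(h^{m+2}). \tag{11}$$
The $z$ derivative of the remainder is $O(h^{m+2})$ and decays exponentially in $z$. Each $e_j$ is a smooth function of finitely many derivatives of the parametrization of $\Gamma_t$.

### 2.3 The order parameter equation

Using $F'\phi_1=-\phi_0-\phi_1''$, the condition $e_3=0$ becomes
$$\begin{aligned}M(\partial_t^\perp-\Delta_\Gamma)C=\big[\phi_0,\;&C\big(F''(\phi_1,W_2)+W_2'\big)+\tfrac16C^3F'''(\phi_1,\phi_1,\phi_1)-K_2Cz\phi_1'+K_3z^2\phi_0\\&+CE\big((p_2-p_1)\phi_1''-p_1\phi_0\big)+p_2\kappa E\phi_0-(0,p_0)\big].\end{aligned} \tag{12}$$
This gives $\sigma$, $\gamma$ and $\gamma_0$ as in (7). For the remaining coefficients we use
$$L(z\phi_0)=2\phi_0',\qquad L(z\phi_1)=2\phi_1'-z\phi_0,\qquad L\phi_1'=-\phi_0'-F''(\phi_0,\phi_1). \tag{13}$$
Because $JF$ is a gradient, $[f,F''(g,k)]$ is symmetric in $f,g,k$, and likewise for $F'''$. Hence (13) yields
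$$[\phi_0,F''(\phi_1,W_2)+W_2']=-[\phi_1'+z\phi_0,\,LW_2],$$
and (10) eliminates $W_2$ from (12).

Put $A=[z\phi_0,\phi_1']$ and $B=[z\phi_0',\phi_1]$. Integration by parts gives $A+B=-M$. The identity $[L(z\phi_0),z\phi_1]=[z\phi_0,L(z\phi_1)]$ gives $2B=2A-\sigma M$. Therefore
$$A=(\sigma/4-1/2)M,\qquad B=-(\sigma/4+1/2)M .$$

The coefficient of $K_2C$ on the right of (12) is
$$-[\phi_1'+z\phi_0,z\phi_0]-A=-2A-\sigma M=(1-\tfrac32\sigma)M .$$

The coefficient of $C^3$ is
$$[\phi_1'+z\phi_0,\tfrac12F''(\phi_1,\phi_1)+\phi_1']+\tfrac16[\phi_0,F'''(\phi_1,\phi_1,\phi_1)] .$$
The last term and $\frac12[\phi_1',F''(\phi_1,\phi_1)]$ add up to the integral of $\frac16\partial_z\big(\phi_1\cdot JF''(\phi_1,\phi_1)\big)$, which is zero. By (13),
$$\tfrac12[z\phi_0,F''(\phi_1,\phi_1)]=-\tfrac12[z\phi_1,L\phi_1'+\phi_0']=-[\phi_1',\phi_1']+\tfrac12(A-B).$$
The total is $\frac32A-\frac12B=-\frac12(1-\sigma)M$.

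The coefficient of $C$ is
$$(p_2-p_1)\big([\phi_1'+z\phi_0,E\phi_0']+[\phi_0,E\phi_1'']\big)-p_1[\phi_0,E\phi_0]=-\tfrac12(p_1+p_2)[\phi_0,E\phi_0].$$
Thus $e_3=0$ is exactly Eq. (1), with the coefficients (3) and (7).

### 2.4 The error estimate

Now let $\Gamma_t$ solve (1)–(2), parametrized by points that move normally. Let $\Gamma^h_t$ be the normal graph of $\sum_{i=1}^m h^{2i}\rho_i$ over $\Gamma_t$. We evaluate $e_3+h^2e_5+\cdots$ on $\Gamma^h_t$ and require the coefficient of each $h^{2i}$, $i\le m$, to vanish. With $c_i$ denoting the variation of $V+\kappa$ due to $\rho_i$, the requirement is
$$(\partial_t^\perp-\Delta_\Gamma-K_2)\rho_i=c_i,\qquad (\partial_t^\perp-\Delta_\Gamma)c_i=(\alpha_0-3\beta C^2+\omega K_2)c_i+\mathcal B\rho_i+g_i .$$
Here $\mathcal B$ is a tangential differential operator of order at most two, and $g_i$ is determined by the earlier $\rho_j$. The principal part is triangular, so this linear system is parabolic. It has a smooth solution on $[0,T]$ with zero initial data.

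In the rest of this subsection, $W$ and all geometric quantities refer to $\Gamma_t^h$. Their bounds are uniform in $h$, the function $V+\kappa$ has changed by $O(h^2)$, and (11) gives $\mathcal R(W)=O(h^{m+2})$.

Let $\chi(r)$ be a smooth cutoff equal to one for $|r|\le r_0$ and zero for $|r|\ge2r_0$. Let $U^h_\pm$ be the zeros of $F_h$ near $\pm U_+$. They differ from the limits of $W$ by $O(h^{m+2})$. Hence
$$U^h=\chi(r/2)\,W+(1-\chi(r/2))\,U^h_\pm ,$$
with the plus sign inside, solves (6) up to an error $O(h^{m+2})$ supported in $|r|\le4r_0$.

**Lemma 3.** *Let $\mathcal Lw=w_t-D\Delta w-h^{-2}F_h'(U^h)w$, with $r_0$ and then $h$ chosen small. If $\mathcal Lw=f$ on $[0,T']\subset[0,T]$, then*
$$\sup_t\|w\|_{L^2}\lesssim h^{-2}\big(\|w(0)\|_{L^2}+\sup_t\|f\|_{L^2}\big).$$

*Proof.* By density we may take smooth data. We split off a displacement of the front, chosen so as to cancel the Jordan block. Parity then controls the terms of order $1/h$.

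*Step 1: an adapted norm.* Let $P$ be the spectral projection of $L$ at zero. Write $Y^\perp=(1-P)Y$ and $\psi(Y)=[\phi_0,Y]/M$. The function $PY$ is a combination of $\phi_0$ and $\phi_1$ with coefficients linear in $[\phi_0,Y]$ and $[\phi_1,Y]$. So $PY$ is even, $P$ annihilates odd functions, and
$$LY+\psi(Y)\phi_0=LY^\perp . \tag{14}$$
Define an operator $S$ on $L^2(\mathbb R)$ by
$$\langle SY,G\rangle=\langle PY,PG\rangle+\langle Y^\perp,G^\perp\rangle+\Lambda\int_0^\infty\langle e^{\tau L}Y^\perp,e^{\tau L}G^\perp\rangle\,d\tau .$$
Since $L$ is sectorial, (H2) implies that $e^{\tau L}(1-P)$ and its adjoint decay exponentially on $L^2$ and $H^1$. Thus $S$ is symmetric and coercive on $L^2$, and bounded on both spaces.

For $G=LY^\perp$ the integral equals $-\frac12\|Y^\perp\|^2$. With $\|Y\|_1^2=\|Y\|^2+\|Y_z\|^2$ and $\Lambda$ large, we obtain
$$\langle SY,LY^\perp\rangle\le-\|Y^\perp\|_1^2,\qquad |\langle SY,G\rangle|\lesssim\|Y\|\|PG\|+\|Y^\perp\|\|G\| . \tag{15}$$
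From now on, norms of functions of $(z,s)$ include integration over the front. Norms of functions of $x$ use the measure $dx/h$. The two conventions are equivalent in the tube.

*Step 2: the splitting.* On functions supported in $|r|\le2r_0$, the operator $\mathcal L$ coincides with
$$\tilde{\mathcal L}=\mathcal T-h^{-2}\big(D\partial_z^2+h(V+D\kappa_r)\partial_z+F_h'(W)\big),$$
which is defined for all $z$. Put $\Phi=W_z$. Differentiate $\mathcal R(W)=O(h^{m+2})$ in $z$. Since tangential derivatives of $W$ are $O(h)$, this gives
$$\tilde{\mathcal L}\Phi=-K_2\Phi+2hK_3z\phi_0+O(h^2),$$
with a remainder that decays exponentially in $z$. For a scalar function $a(s,t)$ it follows that
$$\tilde{\mathcal L}(a\Phi)=(\partial_t^\perp a-\Delta_\Gamma a-K_2a)\Phi+hG_1+h^2G_2, \tag{16}$$
$$G_1=z\phi_0\big(2K_3a+\partial_r(b_r\cdot\nabla_sa-\Delta_ra)|_{r=0}\big)-2\phi_1'\,\nabla_sC\cdot\nabla_sa .$$
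The function $G_1$ is odd in $z$, and $\|G_1\|+\|G_2\|\lesssim\|a\|_{H^2}$.

Define $a$, $Y$ and $Z$ by
$$\chi w=a\Phi+h^2Y,\qquad (1-\chi)w=h^2Z,\qquad \partial_t^\perp a-\Delta_\Gamma a-K_2a=-\psi(Y),\qquad a(0)=0 . \tag{17}$$
For given $w$, substituting $Y=h^{-2}(\chi w-a\Phi)$ turns the third equation into a scalar linear parabolic equation for $a$. The splitting is therefore well defined.

Let $\xi=\mathcal L(\chi w)-\chi f=(\chi_t-D\Delta\chi)w-2D\chi'\partial_rw$. From (14), (16) and (17),
$$\mathcal TY=h^{-2}LY^\perp+h^{-1}\big(CL_1Y+C\psi(Y)\phi_1'-G_1\big)+G_3+h^{-2}(\chi f+\xi), \tag{18}$$
where $L_1=\partial_z+F''(\phi_1,\cdot)$ and
$$G_3=p_2EY_{zz}+h^{-1}(D\kappa_r-\kappa)Y_z+O(1)Y-G_2 .$$
Here $O(1)$ denotes an operator that is uniformly bounded on $L^2$.

*Step 3: energy inequalities.* Pair (18) with $SY$ and integrate over the front.

The operator $S$ commutes with $\nabla_s$. The second-order coefficients of $D\Delta_r-\Delta_\Gamma$ are $O(r_0+h^2)$, with a constant independent of $r_0$. For small $r_0$, integration by parts therefore shows that $\langle SY,\mathcal TY\rangle\ge\frac12\frac d{dt}\langle SY,Y\rangle-O(\|Y\|^2)$.

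The operator $L_1$ reverses parity, so $CL_1PY+C\psi(Y)\phi_1'-G_1$ is odd and is annihilated by $P$. By (15), the whole $h^{-1}$ bracket in (18) contributes at most a constant times
$$h^{-1}\|Y^\perp\|_1\big(\|Y\|+\|a\|_{H^2}\big).$$

Since $h^{-1}|D\kappa_r-\kappa|\lesssim\min(1+|z|,h^{-1})$, and $S$ is bounded on $H^1$,
$$|\langle SY,G_3\rangle|\lesssim\|Y\|^2+\|Y^\perp\|_1^2+h^{-1}\|Y\|\|Y^\perp\|_1+\|a\|_{H^2}^2 .$$
Finally, $\xi$ is supported in $|z|\ge r_0/h$, so $\|P\xi\|\lesssim h\|\xi\|$. Using (15) and Young's inequality we arrive at
$$\tfrac d{dt}\langle SY,Y\rangle+h^{-2}\|Y^\perp\|_1^2\lesssim\|Y\|^2+\|a\|_{H^2}^2+h^{-2}\|\xi\|^2+h^{-4}\|f\|^2 . \tag{19}$$

The outer part solves $\mathcal LZ=h^{-2}((1-\chi)f-\xi)$, and $F_h'(U^h)=F'(U_+)+O(h^2)$ on its support. Choose a positive definite matrix $S_\infty$ with $S_\infty F'(U_+)+F'(U_+)^TS_\infty=-I$. Since $D=I+O(h^2)$, there is a $c_*>0$ with
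$$\tfrac d{dt}\langle S_\infty Z,Z\rangle+c_*\big(\|\nabla Z\|^2+h^{-2}\|Z\|^2\big)\lesssim h^{-2}\big(\|\xi\|^2+\|f\|^2\big). \tag{20}$$
After decreasing $c_*$, the usual energy estimate for the equation for $a$ reads
$$\tfrac d{dt}\|a\|_{H^1}^2+c_*\|a\|_{H^2}^2\lesssim\|a\|_{H^1}^2+\|Y\|^2 . \tag{21}$$

We have $w=a\Phi+h^2(Y+Z)$, and $\Phi$, $\phi_0$, $\phi_1$ and their derivatives are exponentially small on the support of $\xi$. Hence
$$h^{-2}\|\xi\|^2\lesssim h^2\big(h^{-2}\|Y^\perp\|_1^2+\|\nabla Z\|^2+\|Z\|^2+\|Y\|^2+\|a\|^2\big).$$
Add (19), (20) and a large fixed multiple of (21). The term $\|a\|^2_{H^2}$ and the derivative terms coming from $\xi$ are absorbed on the left. We obtain an energy $\mathcal H$, equivalent to $\|Y\|^2+\|Z\|^2+\|a\|_{H^1}^2$, that satisfies
$$\mathcal H'\lesssim\mathcal H+h^{-4}\|f\|^2,\qquad \mathcal H(0)\lesssim h^{-4}\|w(0)\|^2,\qquad \|w\|^2\lesssim\mathcal H .$$
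Gronwall's inequality proves the lemma. ∎

*Proof of Theorem 1.* Let $w=U-U^h$, and let $[0,T']\subset[0,T]$ be the largest interval on which $\|w\|_{L^\infty}\le h^5$. On it, $\|\mathcal Lw\|_{L^2}\lesssim h^m+h^3\|w\|_{L^2}$. Lemma 3 gives
$$\sup\|w\|_{L^2}\lesssim h^{m-2}+h\sup\|w\|_{L^2},$$
so $\sup\|w\|_{L^2}\lesssim h^{m-2}$.

In the units of (5), $w$ solves a heat system with bounded zero-order coefficients and a source $O(h^{m+2})$. Local parabolic estimates on unit cylinders, rescaled to the units of (6), give
$$\|w\|_{L^\infty}\lesssim h^{-n/2}\sup\|w\|_{L^2}+h^m\lesssim h^6 .$$
Thus $T'=T$ for small $h$, and (8) follows from the form of $U^h$. ∎

The same local estimates give
$$\|\nabla w(t)\|_{L^\infty}\lesssim h^5\qquad\text{for }t\ge h^2 . \tag{22}$$

### 2.5 The thin-front limit

We now prove Proposition 2. The reduction of the eigenvalue problem to a scalar equation follows the idea of [18].

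Let $k$ range over a small closed interval around $k_0=2\sqrt2/3$, and set
$$\ell=\frac1{ka_1},\qquad \epsilon_c=\frac{\ell^2}{a_1},\qquad y=\frac z{\sqrt{\epsilon_c}},\qquad R_\lambda=(1+\lambda-\ell^{-2}\partial_y^2)^{-1}.$$
In this subsection, norms and inner products refer to $y$, and estimates are uniform in $k$ as $a_1\to\infty$.

*The front.* The standing front equations are $v_0=k\ell R_0u_0$ and
$$\partial_y^2u_0+u_0-u_0^3=k\ell R_0u_0 .$$
The operator $R_0$ is convolution with $\frac\ell2e^{-\ell|y|}$ and has norm one on bounded functions. Let $\bar u=-\tanh(y/\sqrt2)$. The operator $H_0=-\partial_y^2+3\bar u^2-1$ has spectrum $\{0,\frac32\}\cup[2,\infty)$, and its kernel is spanned by the even function $\bar e=\bar u_y$. It is therefore invertible on odd continuous functions with limits at infinity.

The contraction principle gives an odd solution $u_0=\bar u+O(\ell)$ in $C^2$, continuous in $k$. At its limits, $F'$ has negative trace and positive determinant. This proves (H1) and the first part of (H3).

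The derivative $e=\partial_yu_0$ decays exponentially and satisfies
$$(2-\partial_y^2)(e-\bar e)=3(1-\bar u^2)(e-\bar e)+\big(3\bar u^2-3u_0^2-k\ell R_0\big)e .$$
Both $R_0$ and $(2-\partial_y^2)^{-1}$ are uniformly bounded on $L^1$ and $L^2$ with the weight $1+\ell|y|$. The first term on the right is $O(\ell)$ in these spaces, by the $C^2$ bound. Hence $e-\bar e=O(\ell)$ in both of them.

It follows that $\|e\|^2\to k_0$ and $\|ye\|=O(1)$. Also, $\ell^{-1}e(\zeta/\ell)$ concentrates to $-2$ times a Dirac mass in $\zeta=\ell y$. Plancherel's formula and the explicit kernels then give, uniformly for $\mathrm{Re}\,\lambda\ge-\frac12$,
$$\begin{gathered}\ell^{-1}\langle e,R_\lambda e\rangle\to\frac2{\sqrt{1+\lambda}},\qquad \|R_\lambda e\|^2=O(\ell),\\ \ell^{-1}\langle e,R_0^3e\rangle\to\tfrac34,\qquad \ell\|yR_0e\|^2\to\tfrac12,\qquad \ell^{-1}(R_0^2e)(0)\to-\tfrac12 .\end{gathered} \tag{23}$$

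*The spectrum.* Eliminating the second component reduces $L-a_1\lambda$ to
$$\mathcal A(\lambda)=-\partial_y^2+3u_0^2-1+\ell^2\lambda+k\ell R_\lambda .$$
The self-adjoint operator $\mathcal A(0)=H_0+O(\ell)$ annihilates $e$ and is at least $1$ on $e^\perp$. So the compression of $\mathcal A(\lambda)$ to $e^\perp$ has a uniformly bounded inverse for $\mathrm{Re}\,\lambda\ge-\frac12$. By (23), the off-diagonal blocks are $O(\ell^{3/2})$.

The spectrum in this half-plane, with algebraic multiplicities, therefore consists of the zeros of the Schur complement. After division by $\ell^2$ this is
$$d(\lambda)=\lambda\|e\|^2+2k(\varrho^{-1}-1)+o(1),\qquad \varrho=\sqrt{1+\lambda}.$$
Its zeros lie in a bounded set, and it converges locally uniformly to
$$k_0\,\varrho^{-1}(\varrho-1)(\varrho^2+\varrho-2k/k_0).$$
By Rouché's theorem $d$ has exactly two zeros. One is $\lambda=0$. The other is real, is continuous in $k$, and has opposite signs at the two ends of the interval. It vanishes for some $k$, and this $k$ tends to $k_0$. This proves (H2) and the formula for $\epsilon_c$.

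*The coefficients.* At this value of $k$, and modulo a multiple of $\phi_0$ in $\phi_1$,
$$\phi_0=\epsilon_c^{-1/2}\big(e,\;a_1^{-1}R_0e\big),\qquad \phi_1=\epsilon_c^{-1/2}a_1^{-1}\big(f,\;a_1^{-1}(R_0f+R_0^2e)\big).$$
Here $f\perp e$ solves $\mathcal A(0)f=\ell^2e-k\ell R_0^2e$, so $\|f\|_{H^2}=O(\ell^{3/2})$. By (23),
$$\begin{aligned}M&=-\epsilon_c^{-1/2}a_1^{-3}\langle R_0e,R_0f+R_0^2e\rangle\sim-\tfrac34a_1^{-5/2},\\ [\phi_0,z^2\phi_0]&=\epsilon_c^{1/2}\big(\epsilon_c\|ye\|^2-a_1^{-2}\|yR_0e\|^2\big)\sim-\tfrac12a_1^{-5/2},\\ [\phi_0,E\phi_0]&=\epsilon_c^{1/2}\|e\|^2\sim a_1^{-3/2}.\end{aligned}$$
These give the stated limits. Finally, $\det(\phi_0(0),\phi_1(0))$ is a positive multiple of
$$e(0)(R_0f+R_0^2e)(0)-f(0)(R_0e)(0)=\frac{\ell}{2\sqrt2}+o(\ell),$$
which completes (H3). ∎

## 3 Solutions of the kinematic equations

### 3.1 Stationary spots

A stationary front has $C=\kappa$. By (3), $\sigma+\omega-\beta=\frac12$, so in the plane (1) becomes the equation of an elastica under pressure:
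$$\kappa_{ss}+\tfrac12\kappa^3+(\alpha_0+\gamma)\kappa+\gamma_0=0 . \tag{24}$$
The equations of [5–7] give $-\frac16$ in place of $\frac12$. For $\gamma_0=0$, Eq. (24) has a circular solution when $\alpha_0+\gamma<0$. The earlier equations put it on the opposite side of that line.

Spots also give an independent check of the coefficients. For $a_0=0$, the free boundary problem from which [5–7] start has
$$V=-2q^3(\eta_c/\eta)\,v_f-\kappa/\delta ,$$
where $q^2=a_1+\frac12$, $\eta=\sqrt{\epsilon\delta}$, $\eta_c=3/(2\sqrt2q^3)$, and $v_f$ is the value of $v$ on the front. A stationary inhibitor field solves $\Delta v-q^2v\pm1=0$, with the plus sign inside.

For a disk of radius $R$, with $X=qR$ and modified Bessel functions $I_0,\mathsf K_0$,
$$q^2v_f=X(I_0\mathsf K_0)'(X)=-\frac1{2X}-\frac3{16X^3}+O(X^{-5}).$$
Multiplying $V=0$ by $\alpha_c=\frac43q^2$ gives the cubic term $+\frac12\kappa^3$ at $P3$, as in (24).

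For a ball in three dimensions, $q^2v_f=-1/X+O(e^{-2X})$. There is no cubic term, which requires $2\sigma+4\omega-8\beta=0$. These two conditions and the planar value $\beta=\frac16$ of [5] give $\sigma=\frac23$ and $\omega=0$ again.

### 3.2 V-shaped fronts and the nucleation of spiral cores

Let $n=2$. At $\delta=1$ one has $\gamma=0$, and the order parameter equation of [5–7] has no curvature forcing. A front on which $C$ equals a Bloch speed then keeps that value, whatever its shape. In particular, the traveling V shapes with constant $C$ discussed in [5] are exact solutions of those equations.

Both statements fail for (1). If $C$ is constant and $\sigma\ne0$, then (1) is a cubic equation for $\kappa$, so $\kappa$ must be constant as well. We now show that the new forcing can create spiral cores. By a *core* we mean a nondegenerate zero of $(u,v)$. The phase $\arg(u+iv)$ winds by $\pm2\pi$ around it.

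Assume (H1)–(H3), $0<\sigma<1$ and $\alpha_c>0$. By Proposition 2, all of these hold for large $a_1$. Take $p_0=0$ and fix $p_2\le0$, so that $\delta\ge1$ and $\gamma\ge0$. We use $p_1$ to set the Bloch speed $C_+=\sqrt{\alpha_0/\beta}$. Small $C_+$ means proximity to the NIB bifurcation.

**Theorem 4.** *Let $\Gamma_0$ be a smooth simple closed curve whose curvature has a unique, nondegenerate global minimum $\kappa_*<0$. Let $C\equiv C_+$ initially, and put*
$$t_*=\frac{C_+}{\gamma|\kappa_*|+\sigma|\kappa_*|^3}.$$
*Choose $\theta>0$, then $C_+>0$, then $h$ sufficiently small. The solutions of (6) given by Theorem 1 have no zeros for $0\le t\le(1-\theta)t_*$. At $t=(1+\theta)t_*$ they have exactly two zeros, and these are cores with opposite winding numbers.*

*Proof.* The local solution of (1)–(2) exists on a time interval independent of $C_+\in[0,1]$, with uniform bounds on all derivatives. Put $g(s)=\gamma\kappa(s,0)+\sigma\kappa(s,0)^3$. This function has a unique, nondegenerate global minimum $g_*<0$, and $t_*=C_+/|g_*|$.

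By (1), $\partial_t^\perp C=g+O(C_+)$ at $t=0$. Taylor's formula gives, in $C^1$ with respect to $s$,
$$\frac{C(s,t)}{C_+}=1-\frac t{t_*}\,\frac{g(s)}{g_*}+O(C_+),\qquad 0\le t\le2t_* .$$
For small $\theta$, the function $1-(1+\theta)g/g_*$ has exactly two zeros, both simple. For small $C_+$, it follows that $C>0$ up to time $(1-\theta)t_*$. At time $(1+\theta)t_*$ it has exactly two simple zeros, with opposite slopes.

By (H3), $|Q(z)|\gtrsim\min(|z|,1)$. Theorem 1 therefore confines the zeros of $U$ to $r=h^2\zeta$ with $\zeta$ bounded. There,
$$h^{-1}U=\zeta\,\phi_0(0)+C(s,t)\,\phi_1(0)+O(h).$$
By (22) and the form of $U^h$, this holds in $C^1$ with respect to $(\zeta,s)$ once $t\ge h^2$.

The two vectors are linearly independent. So $U$ has no zero while $C$ stays bounded away from zero, and by the implicit function theorem each simple zero of $C$ gives exactly one zero of $U$. The Jacobian there has the sign of $C_s\det(\phi_0(0),\phi_1(0))$, which is opposite at the two zeros. ∎

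At $\delta=1$, the earlier equations keep $C\equiv C_+$ for these initial data, while the FitzHugh–Nagumo model produces two cores.

## 4 Conclusion

Equations (1)–(3) are the limit of the FitzHugh–Nagumo dynamics near $P3$ when the curvature and the front speed are of the same order. They confirm the terms found by Hagberg and Meron and supply the missing ones. In the plane, the term $\sigma\kappa^3$ is a small correction when $\kappa^2\ll|\gamma|$. At equal diffusion constants, the new terms are the only curvature forcing of the order parameter.

The cubic form of $F$ was used only in Proposition 2. Theorem 1 and the identities (3) hold for every smooth odd $F$ that satisfies (H1) and (H2) and for which $JF$ is a gradient.

The approximation theorem is restricted to closed fronts, to initial data close to the constructed profile, and to finite intervals of the slow time on which the front stays embedded. We have verified its hypotheses for large $a_1$, without an explicit threshold. Theorem 4 establishes the creation of cores. Their development into steadily rotating spirals, and the reconnection of fronts, remain open.

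## References

1. P. Coullet, J. Lega, B. Houchmanzadeh and J. Lajzerowicz, Phys. Rev. Lett. 65 (1990) 1352.
2. H. Ikeda, M. Mimura and Y. Nishiura, Nonlinear Anal. 13 (1989) 507.
3. A. Hagberg, E. Meron, I. Rubinstein and B. Zaltzman, Phys. Rev. E 55 (1997) 4450.
4. M. Bode, Physica D 106 (1997) 270.
5. A. Hagberg and E. Meron, Physica A 249 (1998) 118; arXiv:patt-sol/9709004.
6. A. Hagberg and E. Meron, Phys. Rev. Lett. 78 (1997) 1166.
7. A. Hagberg and E. Meron, Physica D 123 (1998) 460; arXiv:patt-sol/9707007.
8. M. Chirilus-Bruckner, P. van Heijster, H. Ikeda and J. D. M. Rademacher, J. Nonlinear Sci. 29 (2019) 2911.
9. X. Chen, Trans. Amer. Math. Soc. 334 (1992) 877.
10. M. Alfaro, D. Hilhorst and H. Matano, J. Differential Equations 245 (2008) 505.
11. R. E. Goldstein, D. J. Muraki and D. M. Petrich, Phys. Rev. E 53 (1996) 3933.
12. D. Gomila, P. Colet, G.-L. Oppo and M. San Miguel, Phys. Rev. Lett. 87 (2001) 194101.
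13. P. de Mottoni and M. Schatzman, Trans. Amer. Math. Soc. 347 (1995) 1533.
14. N. D. Alikakos, P. W. Bates and X. Chen, Arch. Rational Mech. Anal. 128 (1994) 165.
15. M. Fei and Y. Liu, Phase-field approximation of the Willmore flow, arXiv:1904.11139.
16. E. Yanagida, J. Dynam. Differential Equations 14 (2002) 189.
17. A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, Basel, 1995).
18. Y. Nishiura, M. Mimura, H. Ikeda and H. Fujii, SIAM J. Math. Anal. 21 (1990) 85.
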